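\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Large deviations and eigenvalues:\\ the whole spectrum of a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract:}
Let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of the random graph $G(n,p)$. For fixed $p$, Chatterjee and Varadhan proved a large deviation principle for the whole spectrum. We prove such a principle for $p\to0$, at every scale $t=o(n)$ of larger order than the square root of the typical maximum degree. We deduce explicit joint upper tails for the top eigenvalues. In particular, we find the upper tail of $\lambda_2$ between $\sqrt{np}$ and $\sqrt n$, and beyond $np$. We also determine the lower tails of $\lambda_n$ and $\lambda_{n-1}$; the second can be governed by a blown-up pentagon. The main tool is the deletion of edges with small eigenvector weight.

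\section{Introduction}
Let $G=G(n,p)$, let $d=np$, and let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of the adjacency matrix $A$ of $G$. In this article we study the probability that these eigenvalues are far from their typical positions.

For fixed $p$, Chatterjee and Varadhan \cite{CV12} obtained a large deviation principle for the entire spectrum at scale $n$. Their proof rests on dense graph limits and does not apply when $p\to0$. In the sparse case, Cook and Dembo \cite{CD20} reduced certain tails to variational problems, which were solved by Bhattacharya and Ganguly \cite{BG20}.

\begin{thm}[\cite{BG20,CD20}]\label{Thm:BG}
Let $n^{-1/2}\ll p\ll1$. For fixed $\delta>0$,
$$-\log\Prob(\lambda_1\ge(1+\delta)d)\sim\min\{\tfrac12(1+\delta)^2,\delta(1+\delta)\}\,d^2\log(1/p).$$
If $\sqrt n\ll t<d$, then $-\log\Prob(\lambda_2\ge t)\sim\frac12t^2\log(1/p)$.
\end{thm}

Later, Basak treated the largest eigenvalue of sparser graphs.

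\begin{thm}[\cite{B23}]\label{Thm:B}
Let $d\gg\sqrt{\log n/\log\log n}$ and $\lim\log d/\log n<\frac12$. For fixed $\delta>0$,
$$-\log\Prob(\lambda_1\ge(1+\delta)d)\sim(1+\delta)^2d^2\min\{\log d,\tfrac12\log(1/p)\}.$$
\end{thm}

Two further results concern deviations by a constant factor from the typical value. Bhattacharya, Bhattacharya and Ganguly \cite{BBG21} found the joint tails of the top eigenvalues when $d\ll\sqrt{\log n/\log\log n}$. Augeri and Basak \cite{AB23} found the exponent of $\Prob(\lambda_2\ge x\sqrt d)$ for fixed $x>2$ when $\log d\gtrsim\log n$.

These results do not give the upper tail of $\lambda_2$ for $\sqrt d\ll t\lesssim\sqrt n$. Nor do they give it for $t>d$ in the range of Theorem \ref{Thm:BG}; it is explained in \cite{BG20} why the argument there stops at $d$. To our knowledge, no sparse analogue of the Chatterjee--Varadhan theorem was known. All these questions are part of the following problem.

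\begin{prob}\label{Prob:main}
Let $p\to0$, and let $t$ be of larger order than the typical size of the nontrivial eigenvalues. Determine the large deviations of the spectrum of $A/t$.
\end{prob}

We solve Problem \ref{Prob:main} for all $t=o(n)$. Throughout the paper we assume that
\begin{equation}\label{eq:ass}
p\to0,\qquad 1\ll t\ll n,\qquad t^2\gg d,\qquad t^2\log(t^2/d)\gg\log n .
\end{equation}
The lower bounds on $t$ say that $t^2$ is much larger than the typical maximum degree. Put
$$\ell=\log(1/p),\qquad L=\min\{\log(t^2/d),\ell\}.$$
After passing to a subsequence, we may assume that the following limits exist:
\begin{equation}\label{eq:lim}
\gamma=\lim \frac dt\in[0,\infty],\qquad \nu=\lim\frac{t^2}n\in[0,\infty],\qquad \kappa=\lim\frac L\ell\in[0,1].
\end{equation}
Note that $\kappa=1$ whenever $\nu>0$.

The \emph{profile} $\sigma(M)$ of a real symmetric matrix $M$ consists of two nonincreasing sequences, both padded with zeros: the positive eigenvalues $\sigma_1^+,\sigma_2^+,\dots$ and the absolute values $\sigma_1^-,\sigma_2^-,\dots$ of the negative eigenvalues. Let $\mathcal S$ be the space of pairs of nonincreasing sequences tending to zero, with the supremum distance. Let $\sigma_n$ be the profile of $A/t$, where $\lambda_1$ is left out if $\gamma=\infty$.

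A \emph{model} is a matrix $T=h^{-1}A(H)\oplus T'$, where $H$ is a finite graph, $h>0$, and $T'$ is as follows. Here $J_a$ is the all-ones matrix of order $a$.
\begin{itemize}
\item[(U)] If $\nu=0$ or $\gamma\in\{0,\infty\}$, then $T'=\operatorname{diag}(\gamma,s_1,-s_1,\dots,s_r,-s_r)$ with $r\ge0$ and $s_i>0$. The entry $\gamma$ is omitted if $\gamma=\infty$. Its cost is $\sum s_i^2$.
\item[(C)] If $\nu>0$ and $0<\gamma<\infty$, then
$$T'=\begin{pmatrix}\gamma J_a/a&B/g\\ B^T/g&0\end{pmatrix},$$
where $B$ is a $(0,1)$-matrix with $a\ge1$ rows. The number $g>0$ is arbitrary if $\nu=\infty$, and $g=\sqrt{\nu a}$ if $\nu<\infty$. Its cost is $\|B\|_F^2/g^2$.
\end{itemize}
Using the conventions $0/0=0$ and $x/0=\infty$ for $x>0$, define
$$\cost(T)=\cost(T')+\frac{e(H)}{\kappa h^2},\qquad
\mathcal I(\sigma)=\lim_{\eps\downarrow0}\,\inf\{\cost(T):\dist(\sigma(T),\sigma)<\eps\}.$$
The graph $H$ stands for a dense spot on $O(t)$ vertices. The matrix $T'$ stands for the mean of $A$ together with the vertices of very large degree. The function $\mathcal I$ depends only on $\gamma,\nu,\kappa$.

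\begin{thm}\label{Thm:Main}
Assume \eqref{eq:ass} and \eqref{eq:lim}. The function $\mathcal I$ has compact level sets, and for every open $\mathcal O\subseteq\mathcal S$ and every closed $\mathcal C\subseteq\mathcal S$,
$$\liminf_{n\to\infty}\frac{\log\Prob(\sigma_n\in\mathcal O)}{t^2L}\ge-\inf_{\mathcal O}\mathcal I,\qquad
\limsup_{n\to\infty}\frac{\log\Prob(\sigma_n\in\mathcal C)}{t^2L}\le-\inf_{\mathcal C}\mathcal I .$$
\end{thm}

The rate can be computed at the top of the spectrum. Let $c=\min\{1,1/(2\kappa)\}$ and
$$\psi(\alpha)=\begin{cases}0&\text{if }\alpha<\gamma,\\ c\alpha^2&\text{if $\alpha\ge\gamma$ and $\nu=0$},\\ \min\{\alpha^2/2,\ \alpha(\alpha-\gamma)\}&\text{if $\alpha\ge\gamma$ and $\nu>0$.}\end{cases}$$

\begin{thm}\label{Thm:Top}
Assume \eqref{eq:ass} and \eqref{eq:lim}, and fix $\alpha_1\ge\cdots\ge\alpha_k>0$. Suppose that one of the following holds: {\rm(i)} $\nu=\infty$; {\rm(ii)} $\nu=0$ and no $\alpha_i$ equals $\gamma$; {\rm(iii)} $\gamma=0$ or $\gamma>\alpha_1$. Then
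$$\lim_{n\to\infty}\frac{-\log\Prob(\lambda_i\ge\alpha_it\text{ for all }i\le k)}{t^2L}=\Phi(\alpha):=\min_{1\le j\le k}\Big\{\psi(\alpha_j)+c\sum_{i\ne j}\alpha_i^2\Big\}.$$
\end{thm}

This contains Theorems \ref{Thm:BG} and \ref{Thm:B}. Taking $k=2$ and $\alpha_1=\alpha_2=1$ along subsequences, we obtain the following.

\begin{cor}
Assume \eqref{eq:ass}, fix $\delta>0$, and let $R=t^2\min\{\log(t^2/d),\ell/2\}$. Then
$$-\log\Prob(\lambda_2\ge t)\sim\begin{cases}R&\text{if }t\le(1-\delta)d,\\ 2R&\text{if $t\ge(1+\delta)d$ and $d\ll\sqrt n$},\\ \big(\frac12t^2+\min\{\frac12t^2,\,t(t-d)\}\big)\ell&\text{if }t\ge d\gg\sqrt n.\end{cases}$$
\end{cor}

A new extremal structure appears at the bottom of the spectrum. Let
$$\rho=\tfrac12(15-5\sqrt5)=1.9098\ldots .$$

\begin{thm}\label{Thm:Bottom}
Assume \eqref{eq:ass}. Then
$$-\log\Prob(\lambda_n\le-t)\sim t^2L\qquad\text{and}\qquad-\log\Prob(\lambda_{n-1}\le-t)\sim t^2\min\{2L,\rho\ell\}.$$
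\end{thm}

The term $2L$ comes from two stars and the term $\rho\ell$ from a blow-up of $C_5$.

Our starting point is the work of Ning and Zhai \cite{NZ21} on counting quadrilaterals. Following Nikiforov \cite{N09,N21}, they repeatedly delete an edge $uv$ whose Perron product $x_ux_v$ is small, and then analyse the graph in which every product is large. We run this process on a modified matrix with a modified threshold, and show that there are few graphs at which it can stop. This yields a structure theorem (Lemma \ref{Lem:key}) that controls all eigenvalues at once.

Several other ideas are borrowed. The division into light and heavy pairs is due to Kahn and Szemer\'edi \cite{FKS89}; the deletion process replaces their discrepancy argument. The use of disjoint families of bad subgraphs is as in the deletion method for upper tails \cite{JR04}. Union bounds over pruned ``cores'' come from Harel, Mousset and Samotij \cite{HMS22}. A splitting similar to Lemma \ref{Lem:split} is used by Basak \cite{B23}.

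For a graph $H$ we write $A(H)$, $e(H)$, $\Delta(H)$ and $\lambda(H)$ for its adjacency matrix, size, maximum degree and spectral radius. We often use $\lambda(H)^2\le2e(H)$. The operator norm is $\|\cdot\|$ and the Frobenius norm is $\|\cdot\|_F$. We write $J=J_n$, and $J_O$ for the matrix with ones on $O\times O$ and zeros elsewhere.

Section \ref{Sec:Pre} contains the linear algebra that we need. Theorem \ref{Thm:Main} is proved in Section \ref{Sec:Main}, and Theorems \ref{Thm:Top} and \ref{Thm:Bottom} in Section \ref{Sec:App}. The last section lists what remains open.

\section{Preliminaries}\label{Sec:Pre}

The first lemma collects the inequalities of Weyl and Cauchy. Eigenvalues $\lambda_i(M)$ are in nonincreasing order.

\begin{lem}[\cite{HJ13}]\label{Lem:Weyl}
Let $M$ and $M'$ be real symmetric matrices of the same order. Then $\dist(\sigma(M),\sigma(M'))\le\|M-M'\|$. If $M'-M$ is positive semidefinite, then $\lambda_i(M)\le\lambda_i(M')$; if it also has rank one, then $\lambda_{i+1}(M')\le\lambda_i(M)$. If $M''$ is obtained from $M$ by deleting one row and the same column, then $\lambda_{i+1}(M)\le\lambda_i(M'')$.
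\end{lem}

The next lemma lets us move the mean of $A$ to any set that contains almost all vertices.

\begin{lem}\label{Lem:mean}
For every $K$ there is $C=C(K,\gamma)$ such that the following holds for fixed $0<\delta<1$ and large $n$. Let $W$ be a graph on $[n]$ with $e(W)\le Kt^2$ and $\|A-pJ-A(W)\|\le\delta t$. Let $O\subseteq[n]$ with $|O|\ge(1-\delta^2)n$, and let $\Pi=J_O/|O|$. Then $\sigma_n$ is within distance $C\delta$ of the profile of
\begin{equation}\label{eq:mean}
\gamma\Pi+A(W)/t\quad\text{if }\gamma<\infty,\qquad (I-\Pi)A(W)(I-\Pi)/t\quad\text{if }\gamma=\infty.
\end{equation}
\end{lem}

\begin{proof}
The rank one projections $J/n$ and $\Pi$ satisfy $\|J/n-\Pi\|=\sqrt{1-|O|/n}\le\delta$. If $\gamma<\infty$, the assertion follows from Lemma \ref{Lem:Weyl}.

Let $\gamma=\infty$ and $M=A-pJ$, so $\|M\|\le(\sqrt{2K}+1)t$. In an orthonormal basis that starts with the constant vector, $A$ has a corner entry $d+O(t)$, an off-diagonal block $w$ with $\|w\|=O(t)$, and a remaining block $M'$. Since $2x_0w^Tx\ge-\delta t\|x\|^2-\|w\|^2x_0^2/(\delta t)$, we have
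$$A\succeq\big(d-O(t/\delta)\big)\oplus(M'-\delta tI).$$
For large $n$ the first summand is the largest eigenvalue on the right. Hence $\lambda_i(M')-\delta t\le\lambda_{i+1}\le\lambda_i(M')$. Now $M'$ has the same profile as $(I-J/n)M(I-J/n)$, and this matrix differs from $(I-\Pi)A(W)(I-\Pi)$ by $O(\delta t)$ in norm.
\end{proof}

\begin{lem}\label{Lem:hub}
Let $B$ be a real matrix with $a$ rows, let $E=\gamma J_a/a$ with $0\le\gamma<\infty$, and let $M=\left(\begin{smallmatrix}E&B\\B^T&0\end{smallmatrix}\right)$. The squares of the negative eigenvalues of $M$ sum to at most $\|B\|_F^2$. If $\lambda_i(M)\ge s_i$ for $i\le r$, where $s_1\ge\cdots\ge s_r>0$, then
$$\|B\|_F^2\ge s_1\max\{s_1-\gamma,0\}+\sum_{i=2}^rs_i^2.$$
\end{lem}

\begin{proof}
The first assertion holds with equality when $E=0$, and adding $E$ decreases no eigenvalue. For the second, $M-s_iI$ has at least $i$ nonnegative eigenvalues, and its lower right block is negative definite. So the Schur complement $E-s_iI+BB^T/s_i$ has at least $i$ nonnegative eigenvalues. It follows that
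$$s_i^2\le\lambda_i(BB^T+s_iE)\le\lambda_i(BB^T+s_1E).$$
Summing over $i$ and bounding by the trace gives $\sum_{i\ge1}s_i^2\le\|B\|_F^2+s_1\gamma$. Also $s_i^2\le\lambda_{i-1}(BB^T)$ for $i\ge2$ by Lemma \ref{Lem:Weyl}, which gives $\sum_{i\ge2}s_i^2\le\|B\|_F^2$.
\end{proof}

The last lemma is needed only for Theorem \ref{Thm:Bottom}. Its proof uses the linear programming method of Delsarte, Goethals and Seidel \cite{DGS77}.

\begin{lem}\label{Lem:pentagon}
If a graph $H$ has two eigenvalues that are at most $-s<0$, then $e(H)\ge\rho s^2$. Equality holds for $C_5$ and $s=(1+\sqrt5)/2$.
\end{lem}

\begin{proof}
Let $\phi_j$ be the Chebyshev polynomials, so that $\phi_j(\cos\theta)=\cos j\theta$. Put $\xi=\cos\frac{2\pi}5$, $\zeta=\cos\frac{4\pi}5$, $c_1=\frac{4\sqrt5-8}{25}$ and $c_2=\frac{14-2\sqrt5}{25}$. Expanding both sides shows that
$$f(x):=\tfrac2{25}(x-\xi)^2(1-x)\big(1+\sqrt5-2(\sqrt5-2)x\big)=x^2+(x-\zeta)^2\big(c_1(1+x^2)-c_2x\big).$$
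Let $P=f+\frac1{100}(1-\phi_5)(\phi_1+\phi_2)$. Note that $\phi_1+\phi_2=(2x-1)(x+1)$ and $1-\phi_5=16(1-x)(x-\xi)^2(x-\zeta)^2$.

We first show that $P(x)\ge\min\{x,0\}^2$ on $[-1,1]$. On $[\frac12,1]$ both terms of $P$ are nonnegative. On $[0,\frac12]$ we have $(x-\zeta)^2(1-2x)\le(1+x)^2(1-2x)\le1$, and so
$$P(x)\ge(x-\xi)^2(1-x)\big(\tfrac6{25}-\tfrac4{25}(1+x)\big)\ge0.$$
For $x=-y$ with $0\le y\le1$,
$$P(x)-x^2=(x-\zeta)^2\Big(c_1(1+y^2)+c_2y-\tfrac4{25}(1-y^2)(1+2y)(y+\xi)^2\Big).$$
Here $(1-y^2)(1+2y)\le(1-y)(1+\frac32y)^2\le\frac{125}{81}<\frac{25}{16}$ and $\xi<\frac13$. So the subtracted term is at most $\frac14y^2+\frac16y+\frac1{36}$. Since $c_1>0.037$ and $c_2>0.381$, the bracket is nonnegative.

Write $P=\sum_{j=0}^7P_j\phi_j$. The coefficients of $x^4,x^3,x$ in $f$ are $c_1,-\frac8{25},\frac{2-3\sqrt5}{25}$. Hence $P_5=0$, and
$$P_1=\tfrac1{100}-\tfrac{4+3\sqrt5}{25},\quad P_3=-\tfrac2{25}-\tfrac1{200},\quad P_4=\tfrac{\sqrt5-2}{50}-\tfrac1{200},\quad P_6=P_7=-\tfrac1{200}$$
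are all negative. Averaging $P(\cos\theta)$ over the five multiples of $2\pi/5$ gives $P_0=\frac25\zeta^2=\frac1{2\rho}$.

Now take orthonormal eigenvectors for the two given eigenvalues. Write their entries at $v$ as $\sqrt{2w_v}\cos\theta_v$ and $\sqrt{2w_v}\sin\theta_v$. Then $\sum w_v=1$ and $\sum w_ve^{2\mathrm i\theta_v}=0$. Therefore
$$\sum_{u,v}w_uw_v\min\{\cos(\theta_u-\theta_v),0\}^2\le\sum_{j=0}^7P_j\Big|\sum_vw_ve^{\mathrm ij\theta_v}\Big|^2\le\frac1{2\rho}.$$
By the Cauchy--Schwarz inequality,
$$2s\le-2\sum_{u,v}A(H)_{uv}\sqrt{w_uw_v}\cos(\theta_u-\theta_v)\le2\sqrt{e(H)/\rho}.$$
Finally, $-(1+\sqrt5)/2$ is a double eigenvalue of $C_5$, and $\rho(1+\sqrt5)^2/4=5$.
\end{proof}

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Main}

Put $N=\max\{n,\lceil t^2\rceil\}$ and $n_*=\min\{n,t^2\}$. We shall use the relations
\begin{equation}\label{eq:basic}
L\to\infty,\qquad t^2L\gg\log n,\qquad npe^L=n_*,\qquad pN\le2t^2e^{-L},\qquad t\ll n_*.
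\end{equation}
For the second one it suffices to check that $t^2\ell\gg\log n$. This is clear if $t^2\ge\sqrt n$. Otherwise $\ell\ge\log(n/t^2)\ge\frac12\log n$, and $t\to\infty$.

\subsection{Deleting edges of small weight}

Let $\tau>0$ and $\omega(m)=\tau m^{-3/4}N^{-1/4}$. A \emph{core} is a graph with $m$ edges, $1\le m\le N$, with at most $m/4$ vertices and none of them isolated, which has a nonnegative unit vector $x$ on its vertices such that $x_ux_v\ge\omega(m)$ for every edge $uv$.

\begin{lem}\label{Lem:delete}
If $e(F)\le N$, $\Delta(F)\le\tau^2$ and $\lambda(F)>25\tau$, then $F$ contains a core.
\end{lem}

\begin{proof}
For a spanning subgraph $H$ of $F$, let $\mu(H)$ be the largest eigenvalue of the matrix $Q(H)=A(H)-\tau^{-1}\operatorname{diag}(d_H(v))$. It has a nonnegative unit eigenvector, because $Q(H)$ is nonnegative off the diagonal. We have
$$x^TQ(H)x=\sum_{uv\in E(H)}w_x(uv),\qquad w_x(uv)=2x_ux_v-\frac{x_u^2+x_v^2}{\tau}.$$
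Start with $H=F$, so that $\mu(H)\ge\lambda(F)-\tau>24\tau$. At each step let $x$ be a nonnegative unit eigenvector for $\mu(H)$. If some edge satisfies $w_x(uv)<2\omega(e(H))$, delete it; otherwise stop.

By the Rayleigh principle, a deletion decreases $\mu$ by at most $2\omega(e(H))$. The total loss is at most $2\sum_{m\le N}\omega(m)\le8\tau$. So the final graph $H$ has $\mu(H)>16\tau$. In particular, it has $m\ge1$ edges and $x$ vanishes on its isolated vertices.

Every edge of $H$ satisfies $w_x(uv)\ge2\omega(m)>0$. Hence $x_ux_v\ge\omega(m)$ and $x_u\le2\tau x_v$. For a non-isolated vertex $v$ we get
$$16\tau x_v<\mu(H)x_v\le\sum_{u\in N_H(v)}x_u\le2\tau d_H(v)x_v,$$
so $d_H(v)>8$. Thus $H$ has at most $m/4$ non-isolated vertices, and they span a core.
\end{proof}

\begin{lem}\label{Lem:count}
The graph $K_n$ contains at most $(40N/\tau^2)^m$ cores with $m$ edges.
\end{lem}

\begin{proof}
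There are at most $(4eN/m)^{m/4}$ choices for the vertex set. The numbers $w_v=\lceil mx_v^2\rceil$ are positive integers with sum at most $2m$, so there are at most $4^m$ choices for them. Every edge satisfies $w_uw_v\ge m^2\omega(m)^2$. At most $2/\omega(m)^2=2m^{3/2}N^{1/2}/\tau^2$ pairs have this property, so there are at most $(2em^{1/2}N^{1/2}/\tau^2)^m$ choices for the edge set. The product of the three bounds is
$$\big(8e(4e)^{1/4}N/\tau^2\big)^m(m/N)^{m/4}\le(40N/\tau^2)^m.\qedhere$$
\end{proof}

\subsection{A key lemma}

\begin{lem}\label{Lem:key}
Fix $K\ge1$ and $0<\eps<1$. For large $n$, with probability at least $1-e^{-Kt^2L/3}$, the graph $G$ has a subgraph $F$ such that
$$e(F)\le Kt^2\qquad\text{and}\qquad\|A-pJ-A(F)\|\le\eps t.$$
Moreover, $\|A-pJ\|\le\eps t$ with probability $1-o(1)$.
\end{lem}

\begin{proof}
Let $\tau=\eps t/(210K)$ and $D=\lfloor\tau^2\rfloor+1$. An \emph{obstruction} is a subgraph of $K_n$ that is a core or a star with $D$ edges. Let $F$ be the union of a maximal family of edge-disjoint obstructions in $G$, and let $G_0$ be $G$ with the edges of $F$ removed. Then $G_0$ contains no core and $\Delta(G_0)\le\tau^2$.

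\begin{claim}\label{cl1}
$\Prob(e(F)>Kt^2)\le2e^{-Kt^2L/2}$ and $\Prob(e(F)>0)=o(1)$.
\end{claim}

\begin{proof}
Let $q=pe^{L/2}$. By \eqref{eq:basic}, $qN/\tau^2=O(e^{-L/2})$ and $DL\gg\log n$. Summing over all obstructions $W$ and using Lemma \ref{Lem:count}, we get
$$\sum_Wq^{e(W)}\le\sum_{m\ge1}(40qN/\tau^2)^m+n(eqN/\tau^2)^D=o(1).$$
Since $p\le q$, the second assertion follows. A fixed edge-disjoint family with more than $Kt^2$ edges lies in $G$ with probability at most $e^{-Kt^2L/2}\prod q^{e(W)}$, where the product is over its members. The sum of these products over all families is at most $\prod_W(1+q^{e(W)})\le2$.
\end{proof}

Let $\theta=13\tau/N$. Given a unit vector $x\in\mathbb R^n$, call an ordered pair $(u,v)$ of distinct vertices \emph{light} if $|x_ux_v|\le\theta$, and \emph{heavy} otherwise.

\begin{claim}\label{cl2}
For every unit vector $x$, we have $\sum_{\rm heavy}A(G_0)_{uv}|x_ux_v|\le25\tau$.
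\end{claim}

\begin{proof}
By Lemma \ref{Lem:delete}, every subgraph of $G_0$ with at most $N$ edges has spectral radius at most $25\tau$. Any $N$ heavy edges form a graph with spectral radius greater than $2N\theta=26\tau$. So $G_0$ has fewer than $N$ heavy edges, and the bound applies to the graph formed by all of them.
\end{proof}

\begin{claim}\label{cl3}
For a fixed unit vector $x$, let $Y_x=\sum_{\rm light}(A_{uv}-p)x_ux_v$. Then $\Prob(|Y_x|\ge52K\tau)\le2e^{N-KLN}$.
\end{claim}

\begin{proof}
For real $y$ we have $\log\mathbb Ee^{y(A_{uv}-p)}\le p(e^y-1-y)\le\frac12py^2e^{|y|}$. Let $z=L/(4\theta)$. We apply this to each unordered light pair with $y=\pm2zx_ux_v$, so that $|y|\le L/2$. By \eqref{eq:basic},
$$\log\mathbb Ee^{\pm zY_x}\le pz^2e^{L/2}=O(NL^2e^{-L/2}),$$
which is at most $N$ for large $n$. Since $52K\tau z=KLN$, Markov's inequality gives the claim.
\end{proof}

The unit sphere has a $\frac14$-net $\mathcal N$ of size at most $9^n$, and every symmetric matrix $M$ satisfies $\|M\|\le2\max_{x\in\mathcal N}|x^TMx|$ (see \cite[Chapter 4]{V18}). By Claims \ref{cl1} and \ref{cl3}, outside an event of probability at most $3e^{-Kt^2L/2}$ we have $e(F)\le Kt^2$ and $|Y_x|<52K\tau$ for all $x\in\mathcal N$. For such $x$,
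$$x^T(A(G_0)-pJ)x=Y_x-\sum_{\rm light}A(F)_{uv}x_ux_v+\sum_{\rm heavy}A(G_0)_{uv}x_ux_v-p\sum_{\rm heavy}x_ux_v-p.$$
In absolute value, the second term is at most $2\theta e(F)\le26K\tau$, and the third is at most $25\tau$ by Claim \ref{cl2}. The last two together are at most $p/\theta+p=o(\tau)$, because $|x_ux_v|\le x_u^2x_v^2/\theta$ for heavy pairs. Thus $\|A(G_0)-pJ\|\le208K\tau\le\eps t$. The last assertion of the lemma follows since $F$ has no edges with probability $1-o(1)$.
\end{proof}

\subsection{Separating the vertices of large degree}

\begin{lem}\label{Lem:split}
Fix $K\ge1$ and $0<\eps<\frac1{10}$. There is $C_0=C_0(K,\eps)$ such that the following holds for large $n$. For every graph $F$ on $[n]$ with $e(F)\le Kt^2$, there are a partition $[n]=X\cup Z\cup O$, a subgraph $F_1$ of $F$ with all edges between $X$ and $O$, and a subgraph $F_2$ of $F[Z]$, such that
\begin{itemize}
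\item[\rm(a)] $\|A(F)-A(F_1\cup F_2)\|\le4\eps t$;
\item[\rm(b)] $|X|\le C_0t^2/n_*$ and $|Z|\le\eps^3n_*$;
\item[\rm(c)] $e(F_2)=0$ or $e(F_2)\ge\eps^2t^2$, and there are positive integers $w_v$ $(v\in Z)$ with sum at most $2Kt^2$ such that $w_uw_v\ge\eps^2t^2$ for all $uv\in E(F_2)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w_v=d_F(v)$. First delete all edges with $w_uw_v<\eps^2t^2$. They form a graph with spectral radius at most $\eps t$, because $2x_ux_v\le\sqrt{w_uw_v}\,(x_u^2/w_u+x_v^2/w_v)$.

Let $\beta=\eps^5/(4K^2)$. For some $0\le j\le\lceil2K/\eps^2\rceil$, the numbers $w_v$ lying in $[\beta^{j+1}n_*,\beta^jn_*)$ sum to at most $\eps^2t^2$. Delete all edges at the corresponding vertices. Define
$$X=\{v:w_v\ge\beta^jn_*\},\qquad Z=\{v\notin X:w_v\ge\eps^2t^2/(\beta^{j+1}n_*)\}.$$
Since $\sum w_v\le2Kt^2$, we have $|X|\le2Kt^2/(\beta^jn_*)$ and $|Z|\le2K\beta^{j+1}n_*/\eps^2$. This gives (b), as well as $|X||Z|\le\eps^3t^2$ and $|X|^2=o(t^2)$. Delete the edges inside $X$ and those between $X$ and $Z$.

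If a remaining edge has no end in $X$, then both ends have $w_v<\beta^{j+1}n_*$, and so both lie in $Z$. Let $F_1$ consist of the remaining edges at $X$, and $F_2$ of those inside $Z$. If $e(F_2)<\eps^2t^2$, delete the edges of $F_2$ too. After the first step we deleted at most $4\eps^2t^2$ edges, and they form a graph with spectral radius at most $3\eps t$. This proves (a) and (c).
\end{proof}

Call $(F_1,F_2)$ \emph{admissible} if, for some partition, it has the form in Lemma \ref{Lem:split} and satisfies (b) and (c). Its \emph{price} is $Le(F_1)+(1-\eps)\ell e(F_2)$.

\begin{lem}\label{Lem:price}
For fixed $K,\eps$ and $y>0$, the probability that $G$ contains an admissible pair of price at least $yt^2L$ is at most $e^{-(y-o(1))t^2L}$.
\end{lem}

\begin{proof}
A given pair of this kind lies in $G$ with probability
$$p^{e(F_1)+e(F_2)}\le e^{-yt^2L}(pe^L)^{e(F_1)}p^{\eps e(F_2)}.$$
Let $r=C_0t^2/n_*$. Choosing first $X$ and then the edges at $X$, we obtain from \eqref{eq:basic} that
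$$\sum_{F_1}(pe^L)^{e(F_1)}\le(n+1)^r(1+pe^L)^{nr}\le\exp\big(r\log(n+1)+C_0t^2\big)=e^{o(t^2L)}.$$
Since $n/n_*\le1/p$ and $n_*\le t^2$, the number of choices for $Z$ is at most
$$\big(en/(\eps^3n_*)\big)^{\eps^3n_*}\le e^{O(t^2)}p^{-\eps^3t^2}.$$
There are at most $2^{2Kt^2}$ choices for the integers $w_v$, and then at most $4K^2t^2/\eps^2$ pairs can be edges of $F_2$. So there are at most $e^{O(t^2)}p^{-\eps^3t^2}$ graphs $F_2$. Each one with an edge has $p^{\eps e(F_2)}\le p^{\eps^3t^2}$. Hence $\sum_{F_2}p^{\eps e(F_2)}\le e^{O(t^2)}=e^{o(t^2L)}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}

Let $\mathcal K_y$ be the set of profiles of models of cost at most $y$. Since $\kappa\le1$, such a model satisfies $\|T\|_F^2\le2y+\gamma^2$, or $\|T\|_F^2\le 2y$ if $\gamma=\infty$. So $\sigma_i^\pm=O(i^{-1/2})$ uniformly on $\mathcal K_y$, and $\mathcal K_y$ has compact closure. By definition, $\{\mathcal I\le y\}=\bigcap_{y'>y}\overline{\mathcal K_{y'}}$, which is compact.

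\medskip\noindent{\bf The upper bound.}
Let $\mathcal C$ be closed and nonempty, and let $0<y<\inf_{\mathcal C}\mathcal I$. Then $\mathcal K_y$ has positive distance from $\mathcal C$. Let $K=3y+1$ and let $\eps$ be small. By Lemmas \ref{Lem:key}, \ref{Lem:split} and \ref{Lem:price}, outside an event of probability at most $e^{-((1-2\eps)y-o(1))t^2L}$, there is an admissible pair of price less than $(1-2\eps)yt^2L$ such that $W=F_1\cup F_2$ satisfies
$$e(W)\le Kt^2,\qquad\|A-pJ-A(W)\|\le5\eps t.$$
We show that then $\dist(\sigma_n,\mathcal K_y)=O(\eps)$ for large $n$, with a constant depending only on $y$ and $\gamma$. For small $\eps$ this gives $\sigma_n\notin\mathcal C$, and the upper bound follows by letting $\eps\to0$ and $y\to\inf_{\mathcal C}\mathcal I$.

Take $H=F_2$ and $h=t$. If $\kappa=0$, the bound on the price gives $e(F_2)=o(t^2)$, so $F_2$ has no edges by (c). In every case,
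$$\frac{e(H)}{\kappa h^2}\le(1+o(1))\frac{\ell e(F_2)}{t^2L}.$$
Let $B$ be the $O\times X$ incidence matrix of $F_1$. By (b), $|O|\ge(1-2\eps^3)n$. We apply Lemma \ref{Lem:mean} with $\delta=5\eps$ and choose $T'$ as follows.
\begin{itemize}
\item If $\nu=0$, apply the lemma with the set of isolated vertices of $W$, which has size $n-o(n)$. The matrix \eqref{eq:mean} has the profile of a model of type (U), where the $s_i$ are the nonzero singular values of $B/t$.
\item If $\nu>0$ and $\gamma\in\{0,\infty\}$, apply it with $O$. We again get a model of type (U). The $s_i$ are the nonzero singular values of $B/t$ if $\gamma=0$, and of $(I-\Pi)B/t$ if $\gamma=\infty$.
\item In case (C), apply it with $O$. The matrix \eqref{eq:mean} has the required form with $a=|O|$ and $g=t$. If $\nu<\infty$, replace $g$ by $\sqrt{\nu|O|}$. This changes the matrix by $O(\eps)$ in norm, and multiplies the cost of $T'$ by at most $(1-\eps)^{-1}$.
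\end{itemize}
In each case $\cost(T')\le(1-\eps)^{-1}e(F_1)/t^2$. Hence $\cost(T)\le(1+o(1))(1-2\eps)y/(1-\eps)\le y$ and $\dist(\sigma_n,\sigma(T))=O(\eps)$, as required.

\medskip\noindent{\bf The lower bound.}
By the definition of $\mathcal I$, it suffices to show that for each model $T$ of finite cost and each $\eps>0$,
\begin{equation}\label{eq:lower}
\Prob\big(\dist(\sigma_n,\sigma(T))<\eps\big)\ge e^{-(\cost(T)+o(1))t^2L}.
\end{equation}
We specify a set $\mathcal R$ of pairs and an event $\mathcal E$ that depends only on the graph $W=G\cap\mathcal R$.

First place a blow-up of $H$ with classes of size $\lfloor t/h\rfloor$. Put its edges in $\mathcal R$ and require them to be present. This has probability $\exp(-(1+o(1))e(H)t^2\ell/h^2)$, which accounts for the second term of $\cost(T)$. We realize $T'$ on the other vertices.
\begin{itemize}
\item In case (U) with $\nu=0$, take distinct vertices $v_1,\dots,v_r$ and disjoint sets $V_1,\dots,V_r$ of size $n'=\lfloor n/(2r)\rfloor$ avoiding them. Put all pairs from $v_i$ to $V_i$ in $\mathcal R$. Require that $v_i$ have exactly $D_i=\lceil s_i^2t^2\rceil$ neighbours in $V_i$. For each $i$ this has probability at least
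$$(n'p/D_i)^{D_i}(1-p)^{n'}=e^{-(1+o(1))s_i^2t^2L}.$$
\item In case (U) with $\nu>0$, place disjoint complete bipartite graphs with both sides of size $\lfloor s_it\rfloor$, for $i\le r$.
\item In case (C), replace each column of $B$ by $b$ vertices, where $b=1$ if $\nu<\infty$ and $b=\lfloor at^2/(ng^2)\rfloor$ if $\nu=\infty$. Replace each row by $b'=(1-o(1))n/a$ vertices, and place the resulting blow-up of $B$. Note that $bb'\sim t^2/g^2$.
\end{itemize}
In the last two cases we put the placed edges in $\mathcal R$ and require them to be present. There are $(\cost(T')+o(1))t^2$ of them, and $L\sim\ell$. Thus in every case $\Prob(\mathcal E)\ge e^{-(\cost(T)+o(1))t^2L}$ and $p|\mathcal R|=o(t^2)$.

Condition on any $W$ allowed by $\mathcal E$. Then $G$ is distributed as $(G'\setminus\mathcal R)\cup W$, where $G'$ is a copy of $G(n,p)$. So
$$A-pJ-A(W)=(A(G')-pJ)-A(G'\cap\mathcal R).$$
The first term has norm $o(t)$ in probability by Lemma \ref{Lem:key}. So does the second, as $\mathbb E\,e(G'\cap\mathcal R)=o(t^2)$. These bounds do not depend on $W$.

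Apply Lemma \ref{Lem:mean}, where $O$ is the set of isolated vertices of $W$ in case (U), and the set of vertices replacing the rows in case (C). In both cases $|O|=n-o(n)$. By construction, the profile of \eqref{eq:mean} tends to $\sigma(T)$. This proves \eqref{eq:lower} and the theorem. \hfill$\blacksquare$

\section{Proofs of Theorems \ref{Thm:Top} and \ref{Thm:Bottom}}\label{Sec:App}

\noindent{\bf Proof of Theorem \ref{Thm:Top}.}
Suppose first that $\gamma<\infty$. We show that $\Phi(\alpha)$ is the infimum of the costs of models with $\sigma_i^+\ge\alpha_i$ for all $i\le k$. The hypotheses also hold for $(1\pm\eps)\alpha$ when $\eps$ is small, and $\Phi$ is continuous at $\alpha$. So the result will follow by applying Theorem \ref{Thm:Main} to the sets $\{\sigma_i^+\ge\alpha_i,\ i\le k\}$ and $\{\sigma_i^+>\alpha_i,\ i\le k\}$.

The quantity $e(H)/(\kappa h^2)$ is $1/(2\kappa)$ times the sum of the squared eigenvalues of $A(H)/h$. Hence in case (U) the cost is at least $c$ times the sum of squares of the positive eigenvalues of $T$ other than the entry $\gamma$. This entry can serve at most one index $j$, and only if $\alpha_j\le\gamma$. Therefore $\cost(T)\ge\Phi(\alpha)$.

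In case (C) we have $\kappa=1$ and $c=\frac12$. If $T'$ supplies none of the $k$ largest eigenvalues of $T$, then $\cost(T)\ge\frac12\sum\alpha_i^2\ge\Phi(\alpha)$. Otherwise let $j$ be the first index that it supplies. By Lemma \ref{Lem:hub},
$$\cost(T)\ge\alpha_j\max\{\alpha_j-\gamma,0\}+\frac12\sum_{i\ne j}\alpha_i^2\ge\Phi(\alpha).$$

For the converse, an eigenvalue at least $\alpha_i$ can be produced at cost arbitrarily close to $c\alpha_i^2$. If $\kappa\le\frac12$, we are in case (U) and use a pair $\pm\alpha_i$ in $T'$. If $\kappa>\frac12$, we use a component $K_{\lceil\alpha_ih\rceil+1}$ of $H$, with $h$ large. The eigenvalue $\gamma$ is available at no cost. Finally, in case (C) with $\nu=\infty$ and $\alpha_j>\gamma$, the choice $B=(1)$, $g^{-2}=\alpha_j(\alpha_j-\gamma)$ gives the eigenvalue $\alpha_j$ at cost $\alpha_j(\alpha_j-\gamma)$. Under (i), (ii) or (iii), these choices come arbitrarily close to $\Phi(\alpha)$.

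Now let $\gamma=\infty$. By Chernoff's inequality, $\lambda_1\ge2e(G)/n\ge d/2$ outside an event of probability $e^{-\Omega(n^2p)}$, and $n^2p\gg t^2L$. So the condition on $\lambda_1$ may be dropped. The argument for case (U), applied to $\sigma_i^+\ge\alpha_{i+1}$ for $i<k$, gives the limit $c\sum_{i\ge2}\alpha_i^2=\Phi(\alpha)$. \hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem \ref{Thm:Bottom}.}
We may assume \eqref{eq:lim}. As above, it suffices to show that for every $s>0$ the least cost of a model with $\sigma_1^-\ge s$ is $s^2$, and the least cost of a model with $\sigma_2^-\ge s$ is $s^2\min\{2,\rho/\kappa\}$.

The squares of the negative eigenvalues of $T'$ sum to at most $\cost(T')$; in case (C) this is Lemma \ref{Lem:hub}. The least eigenvalue of $H$ has square at most $e(H)$, since it is at most $\lambda(H)$ in absolute value. Hence $\sigma_1^-\ge s$ forces $\cost(T)\ge s^2$.

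If $\sigma_2^-\ge s$, the two eigenvalues come both from $T'$, one from each summand, or both from $H$. By Lemma \ref{Lem:pentagon},
$$\cost(T)\ge s^2\min\{2,\ 1+1/\kappa,\ \rho/\kappa\}=s^2\min\{2,\rho/\kappa\}.$$

In case (U), the costs $s^2$ and $2s^2$ are attained by one or two pairs $\pm s$. In case (C) we have $\kappa=1$, and the cost $s^2$ is attained by $H=K_2$ and $h=1/s$. In both cases the cost $\rho s^2/\kappa$ is attained by $H=C_5$ and $h=(1+\sqrt5)/(2s)$, and it is less than $2s^2$ when $\kappa=1$. \hfill$\blacksquare$

\section{Concluding remarks}
Theorem \ref{Thm:Main} holds for all values of $\gamma$, $\nu$ and $\kappa$, but its rate function is given by an optimization over finite matrices. We have not evaluated it in two natural situations. The first is the window $t\asymp d\asymp\sqrt n$, in which the number of vertices of linear degree is bounded and integrality matters.

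\begin{prob}
Find a closed form for the limit in Theorem \ref{Thm:Top} when $k\ge2$, $0<\nu<\infty$ and $0<\gamma\le\alpha_1$.
\end{prob}

The second is the lower tail of $\lambda_{n-k+1}$ for $k\ge3$, which leads to a question in extremal graph theory. Let $\rho_k$ be the infimum of $e(H)/s^2$ over all $s>0$ and all graphs $H$ with $k$ eigenvalues at most $-s$. Then $\rho_1=1$, and $\rho_2=\frac12(15-5\sqrt5)$ by Lemma \ref{Lem:pentagon}.

\begin{prob}
Determine $\rho_k$ for $k\ge3$.
\end{prob}

Finally, our argument needs $t^2\gg d$. At the scale $t\asymp\sqrt d$ the outliers interact with the bulk of the spectrum \cite{AB23}, and the present method does not give a joint large deviation principle there.

\end{document}
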